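\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\WW}{\mathcal W}
\newcommand{\WL}{\mathcal W_\Lambda}
\newcommand{\LO}{{\Lambda_\Omega}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{center}
\LARGE\textbf{The optimal range of weights in the confined Willmore--Area problem}
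\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Willmore energy minus $\La$ times the area, for closed surfaces confined in a bounded set $\Om\subset\R^3$. The infimum is finite up to a critical weight $\LO$, and Pozzetta proved that an embedded minimizer exists when $\La$ is small. We find the optimal range: an embedded minimizer exists for $\La=t\LO$ in every container if and only if $t\le1/2$. For each $t\in(2/3,1)$ we construct a smooth connected container in which there is not even a branched immersed minimizer, and the topology of every minimizing sequence diverges. For $t=1$ varifold compactness can fail as well. For all subcritical weights we prove that limit varifolds are regular wherever their density is less than two.
\end{abstract}

\noindent\textbf{MSC Codes:} 49Q10, 49Q15, 53A05.

\tableofcontents

\section*{Introduction}
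\addcontentsline{toc}{section}{Introduction}

Unless otherwise stated, a surface is a nonempty smooth closed immersed surface $\Si$ in $\R^3$, possibly disconnected. We write $|\Si|$ for its area, $A$ for its second fundamental form and $\vec H$ for half the trace of $A$. For $\La>0$ let
\[
\WW(\Si):=\int_\Si|\vec H|^2,\qquad \WL(\Si):=\WW(\Si)-\La|\Si|.
\]
Given a bounded open set $\Om\subset\R^3$ with $C^2$ boundary, we are interested in the problem
\[
(P)_{\Om,\La}:\qquad \min\{\WL(\Si):\Si\subset\bar\Om\},
\]
and in the quantities
\[
C_\La:=\inf_{\Si\subset\bar\Om}\WL(\Si),\qquad \LO:=\inf_{\Si\subset\bar\Om}\frac{\WW(\Si)}{|\Si|}.
\]

The minimization of $\WW$ at fixed genus goes back to Simon \cite{Si} and Bauer--Kuwert \cite{BaKu}. Confinement in a ball with prescribed area was studied by M\"uller and R\"oger \cite{MuRo}. Obstacle problems for symmetric surfaces are treated in \cite{GrOk}, and confined elastic curves in \cite{DMN}.

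Problem $(P)_{\Om,\La}$, in which the topology is free, was introduced by Pozzetta \cite{Po}. He showed that $C_\La$ is finite exactly for $\La\le\LO$, and that minimizing sequences subconverge to integral varifolds when $\La<\LO$. He also showed that, for $\La$ small depending on $\Om$, the limit is an embedded $C^{1,\alpha}\cap W^{2,2}$ minimizer. He asked whether convergence to a regular surface persists for larger weights, and especially for $\La=\LO$. The answer is negative, and we locate exactly where it becomes so. We begin with what holds in every container.

\begin{thmA}
Let $0<t<1$, let $\La=t\LO$, and let $V$ be a varifold limit of a minimizing sequence for $(P)_{\Om,\La}$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item The density of $V$ is everywhere less than $1/(1-t)$. If $t\le2/3$, every tangent cone at a point of $\supp V$ is a plane or a sum of two planes.
\item Near every point of $\supp V$ of density less than $2$, $V$ is an embedded $C^{1,\alpha}\cap W^{2,2}$ surface of multiplicity one, for some $\alpha>0$. This surface is smooth in $\Om$.
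\item If $t\le1/2$, then $V$ is a closed embedded $C^{1,\alpha}\cap W^{2,2}$ surface, smooth in $\Om$, and $\WL(V)=C_\La$.
\end{enumerate}
\end{thmA}

The thresholds in Theorem A come from an elementary energy estimate. Our main result is that all of them are optimal. For a compact set $K$, let $\CC(K)$ be the class of nonzero integral $2$-varifolds in $\R^3$ which are supported in $K$, have mean curvature in $L^2$, and have no boundary modulo $2$. This class contains the closed surfaces in $K$, including those of class $C^1\cap W^{2,2}$.

\begin{thmB}
Let $k\ge2$ be an integer and let $1-1/k<t<1$. There is a bounded connected open set $\Om$ with $C^\infty$ boundary such that, for $\La=t\LO$, the functional $\WL$ has a unique minimizer $S$ in $\CC(\bar\Om)$. We have $\WL(S)=C_\La$, every minimizing sequence for $(P)_{\Om,\La}$ converges to $S$, and $S$ has density $k$ along a circle. Moreover:
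\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $k=2$, then $S$ is an immersed sphere that crosses itself transversally. In particular no embedded minimizer exists.
\item If $k\ge3$, then $S$ is not induced by any closed immersed surface with $A\in L^2$, even with finitely many branch points. Along every minimizing sequence the Euler characteristic tends to $-\infty$.
\end{enumerate}
\end{thmB}

In these examples $C_\La$ is also the infimum over embedded surfaces. At the critical weight even varifold minimizers may be missing.

\begin{thmC}
There is a bounded connected open set $\Om$ with $C^\infty$ boundary such that $C_\LO=0$, while $\WW_\LO(V)>0$ for every $V\in\CC(\bar\Om)$. Along every minimizing sequence for $\WW_\LO$, or for the ratio $\WW(\Si)/|\Si|$, the area tends to infinity.
\end{thmC}

Thus, given $t\in(0,1]$, \emph{Problem $(P)_{\Om,t\LO}$ has an embedded $C^1\cap W^{2,2}$ minimizer for every $\Om$ if and only if $t\le1/2$.}

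Section 1 contains general facts and item (i) of Theorem A. Section 2 proves the other two items. There we follow Simon's comparison method \cite{Si}, as in \cite{Po}; since no bound on the genus is available, we control $A$ locally by a theorem of Bi and Zhou \cite{BiZh}. In Section 3 we build containers around singular surfaces of revolution, together with vector fields that certify minimality. Completing a square against a vector field is the idea behind the monotonicity formula of \cite{Si}, and the position field gives the area bound of \cite{MuRo}. The new point is to construct such fields near a junction. Theorems B and C are proved in Section 4, where junctions are smoothed by bending periodic minimal surfaces, as in the constructions of Kapouleas \cite{Kap}. The quoted results are stated in the Appendix.

\section{Basic properties}

We denote by $\mu_V$ the weight of a varifold $V$, by $\Theta(V,x)$ its density, and by $[V]$ the associated flat chain modulo $2$. The mean curvature of an integral varifold is almost everywhere normal \cite{Br}.

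\begin{remark}[Compactness]\label{rem:comp}
Let $V_n\in\CC(K)$ have bounded mass and Willmore energy. By Theorem \ref{thm:white}, a subsequence converges to some $V\in\CC(K)\cup\{0\}$. The masses converge, and $\WW$ is lower semicontinuous.
\end{remark}

\begin{remark}[Monotonicity]\label{rem:mono}
Let $V\in\CC(K)$. By the monotonicity formula (\cite{Si}, \cite[Appendix A]{KuSc}) the density exists everywhere, and the Li--Yau inequality holds:
\[
1\le\Theta(V,x)\le \WW(V)/4\pi\qquad\text{for all }x\in\supp V.
\]
Tangent cones exist and are stationary integral cones. By Theorem \ref{thm:white} they have no boundary modulo $2$.
\end{remark}

\begin{remark}[Odd projections]\label{rem:odd}
Let $V_n\to V$ as in Theorem \ref{thm:white}, and let $O$ be a connected piece of a smooth embedded surface. Suppose that, in a tubular neighborhood of $O$, $V$ equals $O$ with multiplicity one and the supports of the $V_n$ tend to $O$. The normal projection of $[V_n]$ has no boundary in $O$, so it is $0$ or $[O]$ by the constancy theorem. It also converges to $[O]$. Hence, for large $n$, almost every normal segment meets $V_n$ an odd number of times, counted with multiplicity.
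\end{remark}

\begin{remark}[Competitors]\label{rem:weak}
Every closed immersed surface of class $C^1\cap W^{2,2}$ in $\bar\Om$ has $\WL\ge C_\La$. Indeed, we can move it into $\Om$ by a short flow of a smooth field that points inward along $\partial\Om$, and then mollify it.
\end{remark}

\begin{lemma}\label{lem:cone}
Let $V\in\CC(K)$ and $x\in\supp V$. If $\Theta(V,x)<3$, then $\Theta(V,x)\in\{1,2\}$ and every tangent cone at $x$ is a sum of $\Theta(V,x)$ planes.
\end{lemma}

\begin{proof}
The argument is well known for densities below $2$; see \cite{KLS,HG}. The link of a tangent cone is a finite geodesic net in $S^2$ with integer multiplicities \cite{AlAl}. At a vertex, consider the outgoing unit tangents, repeated according to multiplicity. Their sum is zero. Their number is twice the density of the cone at that vertex, hence less than $6$. It is even, because the cone has no boundary modulo $2$. Two or four coplanar unit vectors with sum zero split into opposite pairs. So every arc continues along its great circle with the same multiplicity.
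\end{proof}

\begin{proof}[Proof of Theorem A (i)]
A small round sphere shows that $C_\La<4\pi$. By the definition of $\LO$ we have $\WL(\Si)\ge(1-t)\WW(\Si)$ for all $\Si\subset\bar\Om$. So minimizing sequences have bounded energy and area. Their areas stay away from zero, since $\WW\ge4\pi>C_\La$. Therefore $V\in\CC(\bar\Om)$ and $\WW(V)<4\pi/(1-t)$. Now apply Remark \ref{rem:mono} and Lemma \ref{lem:cone}.
\end{proof}

\section{Regularity}

In this section we complete the proof of Theorem A. Write $x=(y,z)\in\R^2\times\R$, and let
\[
\Pi=\{z=0\},\qquad D_\sigma=\{|y|<\sigma\},\qquad Z_\sigma=D_\sigma\times(-1,1).
\]
We call $\sigma\in(1,2)$ a \emph{good radius} for $\Si$ if $\Si$ meets $\partial Z_\sigma$ in a single curve $\Gamma_\sigma$, this curve is a graph over $\partial D_\sigma$, and along it the tangent planes of $\Si$ make an angle of at most $\pi/4$ with $\Pi$. We fix a distance that induces the convergence of varifolds in the ball $B_7$.

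\begin{lemma}[Slicing]\label{lem:slice}
For every $\eta>0$ there is $\ep>0$ with the following property. If a surface $\Si$ is $\ep$-close to $\Pi$ in $B_7$ and $\int_{\Si\cap B_7\setminus B_{1/2}}|\vec H|^2\le\ep$, then
\[
|\Si\cap B_5|\le26\pi,\qquad\int_{\Si\cap B_5\setminus B_1}|A|^2\le\eta,
\]
and the good radii have measure at least $1/2$.
\end{lemma}

\begin{proof}
Consider surfaces $\Si_n$ satisfying the hypotheses with $\ep_n\to0$. The area bound is clear for large $n$. By monotonicity, $\Si_n\to\Pi$ locally in the Hausdorff sense in $B_7\setminus\bar B_{1/2}$. In particular $\Si_n$ misses the top and the bottom of $Z_2$. Theorem \ref{thm:BZ}, applied in boundedly many balls of radius $1/4$, gives $\int_{\Si_n\cap B_5\setminus B_1}|A|^2\to0$.

Let $R_n=\Si_n\cap Z_2\setminus\bar Z_1$, and let $q$ be the squared sine of the angle between the tangent plane and $\Pi$. Then $\int_{R_n}q\to0$ and $|\nabla q|\le C|A|$. By the coarea formula, there are $q_n\in(1/4,1/2)$ such that the length of $\{q=q_n\}\cap R_n$ tends to zero. Discard the values that $|y|$ takes on this level set, and the critical values of $|y|$ on $R_n$. They form a set of measure $o(1)$. For the remaining $\sigma$, the slice $R_n\cap\{|y|=\sigma\}$ consists of closed curves, and on each of them either $q>q_n$ or $q<q_n$.

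The curvature of a slice is at most $(|A|+1)/|\nabla|y||$, where the gradient is taken on $\Si_n$. A closed curve has total curvature at least $2\pi$. So, by the coarea formula again, the radii for which some curve has $q>q_n$ have measure at most
\[
\frac1{2\pi}\int_{R_n\cap\{q>1/4\}}(|A|+1)\longrightarrow0.
\]
Discard these too. Each remaining slice is a covering of $\partial D_\sigma$, say with $l_n(\sigma)$ sheets. For large $n$ this number is odd by Remark \ref{rem:odd}. Since $\int2\pi\sigma\, l_n(\sigma)\,d\sigma\le|R_n|\to3\pi$, we have $l_n=1$ outside a set of measure $o(1)$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
There are $\eta_0,\rho_0,C>0$, depending only on $\Om$ and $\La$, with the following property. Let $\Si\subset\bar\Om$ be a surface, $x\in\bar\Om$ and $\rho\le\rho_0$. Suppose that a rotation of $\rho^{-1}(\Si-x)$ satisfies the conclusions of Lemma \ref{lem:slice} with $\eta=\eta_0$. Then
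\begin{equation}\label{eq:compare}
\int_{\Si\cap B_{5\rho}(x)}|\vec H|^2\le C\int_{\Si\cap B_{5\rho}(x)\setminus B_\rho(x)}|A|^2+C\rho^2+\WL(\Si)-C_\La.
\end{equation}
\end{lemma}

\begin{proof}
We work in the rescaled coordinates and put $a^2=\int_{\Si\cap B_5\setminus B_1}|A|^2$. Choose a good radius with $\int_{\Gamma_\sigma}|A|^2\le2a^2$. Near $\Gamma_\sigma$ the surface is the graph of a function $u$, and $|D^2u|\le C|A|$ on $\partial D_\sigma$. So there is an affine function $\ell$ such that the Cauchy data of $u-\ell$ have norm at most $Ca$ in $W^{2,2}\times W^{1,2}(\partial D_\sigma)$. Let $w$ be the biharmonic function with the Cauchy data of $u$. By Lemma \ref{lem:bih},
\begin{equation}\label{eq:cap}
\|w-\ell\|_{C^1(\bar D_\sigma)}+\|D^2w\|_{L^2(D_\sigma)}\le Ca.
\end{equation}
Replace $\Si\cap Z_\sigma$ by the graph of $w$, which lies in $B_4$.

If the rescaled $\partial\Om$ meets $B_5$, the graph may leave the container. In this case the container is, in $B_6$, the epigraph in some direction $e$ of a function with oscillation at most $C\rho$. By \eqref{eq:cap}, the graph of $w$ is within $Ca$ of the convex hull of $\Gamma_\sigma$. Hence its translate by $he$ lies in the container, where $h=C(a+\rho)$. We apply to the whole new surface the diffeomorphism $x\mapsto x+h\chi(x)e$, where $\chi\in C^\infty_c(B_5;[0,1])$ equals $1$ on $B_4$. It maps the closed container into itself.

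In either case we get a $C^{1,1}$ competitor that agrees with $\Si$ outside $B_5$ and has Willmore energy at most $C(a^2+\rho^2)$ in $B_5$. At the original scale, the area has decreased by at most $26\pi\rho^2$. Remark \ref{rem:weak} gives \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem A (ii) and (iii)]
Let $\Si_n\to V$ be minimizing. We may assume that $|\vec H_n|^2\mu_{\Si_n}$ converges to a measure $\varpi$. Let $x_0\in\supp V$ have density less than $2$. By Lemma \ref{lem:cone}, its tangent cones are planes of multiplicity one.

\emph{Step 1: no concentration.} We have $\varpi(\bar B_{7\rho}(x_0)\setminus\{x_0\})\to0$ as $\rho\to0$. So for every $\eta$, Lemma \ref{lem:slice} applies at $x_0$ when $\rho$ is small and $n$ is large. Then \eqref{eq:compare} gives $\varpi(\{x_0\})\le C\eta+C\rho^2$. Hence $\varpi(\{x_0\})=0$.

\emph{Step 2: decay.} Let $x_j\to x_0$ in $\supp V$ and $\rho_j\to0$. By monotonicity, every limit of $\rho_j^{-1}(V-x_j)$ is stationary, contains the origin, and has density ratios at most one there. It is therefore a plane of multiplicity one.

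Consequently, for each $\ep>0$ there is $\rho_1>0$ such that the following holds for $x\in\supp V\cap B_{\rho_1}(x_0)$, $\rho\le\rho_1$ and $n\ge n(x,\rho)$. The surface $\Si=\rho^{-1}(\Si_n-x)$ is $\ep$-close in $B_7$ to a plane through the origin, and its energy in all of $B_7$ is at most $\ep$. Fix $\ep$ small. By monotonicity and Theorem \ref{thm:BZ}, $\Si\cap B_5$ lies in an embedded disc and $\int_{\Si\cap B_5}|A|^2\le1$.

The piece $\Si\cap Z_\sigma$ removed in Lemma \ref{lem:compare} has connected boundary, so it is now a disc. By Gauss--Bonnet it has the same total Gauss curvature as the graph of $w$. Thus \eqref{eq:cap} yields
\[
\int_{\Si\cap B_1}|A|^2\le4\int_{\Si\cap Z_\sigma}|\vec H|^2+Ca^2.
\]
We combine this with \eqref{eq:compare}, fill the hole, and let $n\to\infty$. For $\psi(\rho):=\limsup_n\int_{\Si_n\cap B_\rho(x)}|A|^2$ we obtain
\[
\psi(\rho)\le\tfrac{C}{C+1}\,\psi(5\rho)+\rho^2.
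\]
Iteration gives $\psi(\rho)\le C\rho^{2\alpha}$ for some $\alpha\in(0,1)$, uniformly in $x$. The same bound then holds for $\int_{B_\rho(x)}|\vec H|^2d\mu_V$.

Let $f$ be the conformal bi-Lipschitz parametrization of $V$ near $x_0$ given by Theorem \ref{thm:BZ}. Since $\Delta f=|Df|^2\,\vec H\circ f$, the integral of $|\Delta f|^2$ over small discs of radius $\rho$ is at most $C\rho^{2\alpha}$. By the interior Morrey estimates the same is true of $|D^2f|^2$, and $f\in C^{1,\alpha}$. So near $x_0$ the varifold is the graph, with multiplicity one, of a function $u\in C^{1,\alpha}\cap W^{2,2}$ whose Hessian obeys this Morrey bound.

\emph{Step 3: smoothness.} Let $x_0\in\Om$. Rescale at $x_0$ so that $B_7$ lies in the container, $u$ is small in $C^1$, and Lemma \ref{lem:slice} applies for large $n$. The good radii with $\int_{\Gamma_\sigma}|A|^2\le4\eta$ have measure at least $1/4$. So the radii that have this property for infinitely many $n$ form a set of positive measure, along any subsequence. By varifold convergence and the coarea formula, along a subsequence and for almost every $\sigma$, the heights and tangent planes of the slices tend in $L^1$ to those of the graph of $u$. We can thus fix $\sigma$ and a subsequence such that the Cauchy data of $\Si_n$ on $\partial D_\sigma$ converge to those of $u$, weakly in $W^{2,2}\times W^{1,2}$. The biharmonic extensions $e_n$ of the differences tend to zero in $C^1\cap W^{2,2}$, by Lemma \ref{lem:bih}.

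For small $\varphi\in C_c^\infty(D_\sigma)$, replace $\Si_n\cap Z_\sigma$ by the graph of $u+\varphi+e_n$. Remark \ref{rem:weak} gives
\[
\WL(\operatorname{graph}u|_{D_\sigma})\le\liminf_n\WL(\Si_n\cap Z_\sigma)\le\WL(\operatorname{graph}(u+\varphi)|_{D_\sigma}).
\]
So $u$ is critical, and it is smooth by Lemma \ref{lem:ell}. This proves (ii).

If $t\le1/2$, then (ii) applies at every point of $\supp V$, by (i). We have $\WL(V)\le C_\La$ by semicontinuity and $\WL(V)\ge C_\La$ by Remark \ref{rem:weak}. This proves (iii).
\end{proof}

\section{Calibrations}

For a $C^1$ vector field $X$ on $\R^3$ and a unit vector $v$, set
\[
Q^\La_X(x,v):=\dv X-v\cdot DX\,v-(X\cdot v)^2-\La.
\]
Let $V\in\CC(K)$ have unit normal $v$. The first variation formula $\int\dv_VX\,d\mu_V=-2\int X\cdot\vec H\,d\mu_V$ gives
\begin{equation}\label{eq:calib}
\WL(V)=\int|\vec H+X^\perp|^2\,d\mu_V+\int Q_X^\La(x,v)\,d\mu_V.
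\end{equation}
We look for fields that make the resulting lower bound exact on a given singular surface of revolution.

We work in the half-plane $\{(r,z):r\ge0\}$, where $J$ denotes the rotation by $\pi/2$ and $\dv_2$ the planar divergence. A planar field $X=(X^r,X^z)$ generates a rotationally symmetric field in $\R^3$. For it, the quadratic form $Q_X^\La(x,\cdot)$ splits into two blocks. On the azimuthal direction its value is $\dv_2X-\La$. On a meridian unit vector $v=J\tau$ its value is $\tau\cdot N\tau$, where
\begin{equation}\label{eq:N}
N:=\operatorname{sym}DX+\Big(\frac{X^r}r-\La\Big)I-JX\otimes JX.
\end{equation}

\begin{defn}\label{def:cluster}
Let $p$ be a point of the open half-plane. Consider finitely many smooth regular arcs $\gamma_i$ that start at $p$, end at $p$ or on the axis, and otherwise lie in $\{r>0\}$. Assume that they have no intersections or self-intersections other than their ends at $p$, and that all the outgoing unit tangents at $p$ are distinct. Let $S_i$ be the surface generated by $\gamma_i$. Assume that $S_i$ contains a zone of a round sphere, and that it is a spherical cap near its point on the axis, if it has one.

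We call $S=\bigcup_iS_i$ a \emph{cluster}, and the circle generated by $p$ its \emph{junction}. We denote by $\eta_i$ the sum of the outgoing unit tangents of $\gamma_i$ at $p$; there are one or two of them.
\end{defn}

\begin{lemma}\label{lem:support}
Every $V\in\CC(S)$ has the form $\sum m_iS_i$, with integers $m_i\ge0$ such that $\sum m_i\eta_i=0$.
\end{lemma}

\begin{proof}
The mean curvature is normal, so testing with fields tangent to $S_i$ shows that the multiplicity is constant on $S_i$. The singular part of the first variation is then $-\sum m_i\eta_i$ times the length measure of the junction, and it must vanish.
\end{proof}

Let us express $N$ near an arc $\gamma$. Let $s$ be the arclength, $\tau=\gamma'$ and $\nu=J\tau$. The principal curvatures are given by $\tau'=\kappa_1\nu$ and $\kappa_2=-\nu^r/r$, and they satisfy $\kappa_2'=(\kappa_1-\kappa_2)r'/r$. Put
\[
H=\frac{\kappa_1+\kappa_2}2,\qquad Lf=\frac{(rf)'}r,\qquad\EE=L(H')+(|A|^2-2H^2+2\La)H.
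\]
The first variation of $\WL$ in the direction $\varphi\nu$ is $\int\EE\varphi$. We call the arc an \emph{extremal} if $\EE=0$.

In the coordinates $\gamma(s)+d\,\nu(s)$ write $X=T\tau+U\nu$. With $r=r(s)$, formula \eqref{eq:N} becomes
\begin{equation}\label{eq:fermi}
\begin{aligned}
N_{\tau\tau}&=\frac{T_s-\kappa_1U}{1-\kappa_1d}+\frac{Tr'/r-\kappa_2U}{1-\kappa_2d}-U^2-\La,\\
N_{\tau\nu}&=\frac12\Big(T_d+\frac{U_s+\kappa_1T}{1-\kappa_1d}\Big)+TU,\\
N_{\nu\nu}&=U_d+\frac{Tr'/r-\kappa_2U}{1-\kappa_2d}-T^2-\La.
\end{aligned}
\end{equation}
Expand $T=T_0+T_1d+T_2d^2+O(d^3)$ and $U=U_0+bd+O(d^2)$. Let $g$ and $\beta$ be the values of $N_{\tau\tau}$ and $N_{\tau\nu}$ on the arc. Then
\begin{equation}\label{eq:g}
g=LT_0+H^2-\La-(U_0+H)^2.
\end{equation}
Increasing $b$ increases $N_{\nu\nu}$ and $\dv_2X$ on the arc by the same amount, and leaves $g$ and $\beta$ unchanged.

If $U_0=-H$, then $T_1=H'+\kappa_2T_0+2\beta$. In this case the terms with $b$ cancel in $\partial_dN_{\tau\tau}$, and we find
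\begin{equation}\label{eq:first}
\partial_dN_{\tau\tau}\big|_{d=0}=LT_1+\kappa_1T_0'+\kappa_2\frac{r'}rT_0+|A|^2H=\EE+2Hg+2L\beta.
\end{equation}

A strict inequality is easy to certify.

\begin{lemma}\label{lem:sub}
If $S$ is a cluster with $\WL(S_i)>0$ for all $i$, there is a smooth field $X$ with $Q_X^\La>0$ near $S$.
\end{lemma}

\begin{proof}
Near $p$ take $X=2\La(x-p)$. At $p$ it has $N=\La I$ and $\dv_2X=4\La$. On each arc, let $U_0$ be the normal component of this field within distance $\delta$ of the ends at $p$. Let $U_0=-H$ beyond distance $2\delta$, and interpolate in between. For small $\delta$ we can extend the function $g$ of this field from the initial segments to a positive function on the arc, constant near the axis, with
\[
\int_{S_i}g=\WL(S_i)-\int_{S_i}(U_0+H)^2.
\]
Then \eqref{eq:g} has a solution $T_0$ that vanishes at both ends, and it agrees with the given field near $p$. Extend $T_1$ so that it vanishes near the axis, and cut off the higher order terms. Finally extend $b$ so that it is constant near the axis, and so large that $N>0$ and $\dv_2X>\La$ on the arc.
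\end{proof}

The case of equality is more delicate, because $N$ must then vanish at the junction while staying nonnegative around it. We achieve this by giving $X$ a large curl at $p$.

\begin{lemma}[Calibration of a junction]\label{lem:junction}
Let $\La>0$, let $p$ be a point with $r(p)>0$, and fix finitely many distinct unit vectors. There are short extremals leaving $p$ in these directions, and a $C^1$ field $X$ near $p$, smooth away from $p$, such that:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $X(p)=0$, $\dv_2X>\La$ and $N\ge0$, with $N>0$ off the extremals;
\item along each extremal, for $s>0$, we have $U_0=-H$, $g=\beta=0$ and $N_{\nu\nu}>0$; moreover $\det N\ge c(s)d^2$ for small $d$, with $c(s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a pencil of extremals.} Fix $\omega_0$ with
\begin{equation}\label{eq:omega}
\omega_0^2>3\La^2+\La/r(p)^2.
\end{equation}
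For \emph{every} angle $\theta$, let $\gamma(\cdot,\theta)$ be the extremal that leaves $p$ in the direction $(\cos\theta,\sin\theta)$ with $H(0)=0$ and $H'(0)=-\omega_0$. It solves a regular initial value problem. The pair $(s,\theta)$ is a system of polar coordinates near $p$. Its Jacobian $j=\nu\cdot\partial_\theta\gamma$ satisfies $j=s+O(s^2)$ and $D_\nu\tau=(j'/j)\nu$.

Define $X=T\tau-H\nu$, where $LT=\La-H^2$ and $T=0$ at $s=0$. Then
\[
X=(\La I+\omega_0J)(x-p)+O(s^2),
\]
with a remainder that is smooth in $(s,\theta)$. So $X$ is $C^1$, and $DX$ is a smooth function of $(s,\theta)$ up to $s=0$. Moreover $N(p)=0$ and $\dv_2X(p)=2\La$.

By \eqref{eq:g}, $\tau\cdot N\tau$ vanishes identically. We differentiate this identity in the direction $\nu$ and use \eqref{eq:first}. This gives $L\beta+(j'/j)\beta=0$, that is, $(rj\beta)'=0$. Since $\beta$ is bounded and $j$ vanishes at $s=0$, we get $\beta=0$. Therefore
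\[
N=\lambda\,\nu\otimes\nu,
\]
where $\lambda=O(s)$ is smooth in $(s,\theta)$.

\emph{Step 2: the sign of $\lambda$.} Let $\omega J$ be the antisymmetric part of $DX$. Then
\[
DX=B+\lambda\,\nu\otimes\nu,\qquad B(x,X,\omega):=\Big(\La-\frac{X^r}r\Big)I+JX\otimes JX+\omega J.
\]
Every planar field satisfies $-J\nabla\omega=\dv_2(\operatorname{cof}\operatorname{sym}DX)$, by the symmetry of second derivatives. Here the cofactor matrix is $(\La-X^r/r)I+X\otimes X+\lambda\,\tau\otimes\tau$. Expanding its divergence, we obtain
\[
-J\nabla\omega=F(x,X,\omega)+\xi\tau+\lambda(\kappa_1+\kappa_2-2H)\nu=F+\xi\tau,
\]
where
\[
F:=\frac{X^r}{r^2}e_r-\frac1rB^Te_r+(\tr B)X+BX,\qquad\xi:=\frac{(j\lambda)'}j+T\lambda.
\]
The field $J\nabla\omega$ is divergence free, so $(j\xi)'/j=-\dv_2F$. We compute $\dv_2F$ by the chain rule, using $DX=B+\lambda\nu\otimes\nu$ and $\nabla\omega=JF+\xi\nu$. The result is
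\begin{equation}\label{eq:xi}
\frac{(j\xi)'}j=-K(x,X,\omega)+O(|\lambda|+|\xi|),
\end{equation}
where $K$ is the smooth function obtained by substituting $DX=B$ and $\nabla\omega=JF$.

At $X=0$ we have $B=\La I+\omega J$ and $JF=-(\omega,\La)/r$. There the four terms of $F$ contribute to $K$, in order,
\[
\frac\La{r^2},\qquad\frac\La{r^2}-\frac1r\Big(-\frac\La r+\frac\La r\Big),\qquad(\tr B)^2=4\La^2,\qquad\tr(B^2)=2\La^2-2\omega^2.
\]
Hence $K_0:=K(p,0,\omega_0)=2(3\La^2+\La/r(p)^2-\omega_0^2)$, which is negative by \eqref{eq:omega}.

The function $\xi$ is bounded, so \eqref{eq:xi} gives first $\xi=O(s)$ and then $\xi=-K_0s/2+O(s^2)$. Integrating the definition of $\xi$, we conclude that
\[
\lambda=-\frac{K_0}6s^2+O(s^3).
\]
In particular $\lambda>0$ for small $s>0$.

\emph{Step 3: selection of the directions.} Let $f(\theta)\ge0$ be smooth and periodic. We require that it vanish exactly at the given directions, with $f''>0$ there. Then $|f'|\le C\sqrt f$. Add $f(\theta)s^5\tau$ to $X$. This changes neither $X$ nor $DX$ on the selected extremals. In the frame of the pencil, the new matrix has entries
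\[
N_{\tau\tau}=5fs^4(1+O(s)),\qquad N_{\tau\nu}=O(\sqrt f\,s^4),\qquad N_{\nu\nu}=-\frac{K_0}6s^2+O(s^3).
\]
So $\det N\ge cfs^6$ near $p$, and (i) and (ii) follow.
\end{proof}

Away from the junction we do not need the equation $\EE=0$. Where $\EE\ne0$, we place a wall of the container on the side toward which the surface would like to move.

\begin{prop}[Construction of the container]\label{prop:container}
Let $S$ be a cluster with $\WL(S_i)\ge0$ for all $i$. We can modify $S$, keeping $p$, the tangents at $p$ and the numbers $\WL(S_i)$, and changing the arcs arbitrarily little in $C^1$, so that the following objects exist:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item bounded connected open sets $\Om_\ep$ with $C^\infty$ boundary, which contain the junction, satisfy $S\subset\bar\Om_\ep$, and shrink to $S$ as $\ep\to0$;
\item a smooth function $g\ge0$ on $S$, vanishing near the junction and near the axis, with $\int_{S_i}g=\WL(S_i)$;
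\item a $C^1$ field $X$ such that, for all small $\ep$, all $x\in\bar\Om_\ep$ and all unit vectors $v$,
\begin{equation}\label{eq:QG}
Q_X^\La(x,v)\ge G(x):=\frac{g(s)}{(1-\kappa_1d)(1-\kappa_2d)},
\end{equation}
with strict inequality if $x\notin S$. Here $G=0$ near the junction.
\end{enumerate}
\end{prop}

\begin{proof}
On a spherical zone $\EE=2\La H\ne0$. So any small change of $\WL(S_i)$ can be undone by a small multiple of a fixed bump, supported in a part of that zone away from the ends. This keeps $\EE\ne0$ there. We make this correction after each of the modifications below.

\emph{Step 1: preparation of the arcs.} Apply Lemma \ref{lem:junction} to the outgoing tangents at $p$. For each end at $p$, follow the corresponding extremal for $s\in[0,\delta]$. Then continue it by solving $\EE=\varphi(s)$, where $\varphi$ is smooth, vanishes for $s\le\delta$, and takes values in $(0,1]$ for $s>\delta$. This curve and the original arc are graphs over their common tangent line. We pass from the first to the second by a cutoff on $[2\delta,3\delta]$. The curvature stays bounded as $\delta\to0$, so $\WW(S_i)$ and $|S_i|$ change by $O(\delta)$. The arcs remain disjoint, because their directions are distinct.

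For a graph, $\EE$ is an affine function of the fourth derivative, with nonzero coefficient. By transversality, after a further $C^\infty$-small perturbation away from the ends and from the spherical parts that we keep, the zero set of $\EE$ consists of the initial segments $[0,\delta]$ and of finitely many simple zeros.

\emph{Step 2: the field.} Choose $g$ as in (ii), rotationally symmetric and vanishing on the initial segments. Set
\[
U_0=-H,\qquad LT_0=g+\La-H^2,\qquad T_1=H'+\kappa_2T_0.
\]
Since $\int_{S_i}g=\WL(S_i)$, we can take $T_0=0$ at both ends of each arc. On the initial segments, these are exactly the coefficients of the field of Lemma \ref{lem:junction}. There we also take $b$ and $T_2$ from that field, and we cut off its higher order terms for $\delta/2\le s\le\delta$. We extend $b$ smoothly so that, on the arcs away from $p$,
\begin{equation}\label{eq:m}
m:=N_{\nu\nu}-g>0,\qquad\dv_2X>\La+g.
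\end{equation}
Near the axis we take $b$ constant and $T_2=0$. There $H$ is constant and $T_0$ is a smooth odd function of the distance to the pole, so $X$ is smooth in $\R^3$.

Note that $G=g+2Hgd+O(d^2)$. By \eqref{eq:fermi} and \eqref{eq:first}, the matrix $\tilde N=N-GI$ has entries
\[
\tilde N_{\tau\tau}=\EE d+(LT_2+c_1)d^2+O(d^3),\quad\tilde N_{\tau\nu}=(T_2+c_2)d+O(d^2),\quad\tilde N_{\nu\nu}=m+O(d).
\]
The functions $c_1,c_2$ are determined by $b,b',g,T_0$ and by the derivatives of the arc up to order four. (The coefficient of $d^2$ in $U$ drops out, because $\kappa_1+\kappa_2+2U_0=0$.) Put
\[
R:=m(LT_2+c_1)-(T_2+c_2)^2.
\]
On the initial segments $R>0$, by Lemma \ref{lem:junction} (ii). Extend $T_2$ so that, at each simple zero of $\EE$, it vanishes and has a large positive derivative. Then $R>0$ wherever $\EE=0$. By compactness there is $c>0$ such that, outside the segments $[0,\delta/4)$,
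\begin{equation}\label{eq:alt}
\text{at each point}\qquad R>c\quad\text{or}\quad|\EE|>c.
\end{equation}

\emph{Step 3: separation of the signs.} Near a simple zero of $\EE$, write the arc as the graph of a function $f$ on a small interval $[-a,a]$, with the zero at $y=0$. Let $\chi$ be smooth, zero on $[-1,1]$, positive elsewhere, and equal to $1$ outside $[-2,2]$. Solve
\[
\EE[f_\sigma](y)=\chi(y/\sigma)\,\EE[f](y),
\]
where $f_\sigma$ has the same $3$-jet as $f$ at $0$. Then $f_\sigma\to f$ in $C^4([-a,a])$ as $\sigma\to0$. Join $f_\sigma$ to $f$ by a fixed cutoff in $a/2<|y|<a$. There $\EE$ keeps its sign when $\sigma$ is small.

After this change, the sets $\{\EE>0\}$ and $\{\EE<0\}$ have disjoint closures. We keep $b$ and $T_2$ as functions of the old parameter, renormalize $g$ on each arc, and recompute $U_0,T_0,T_1$. The change is small in $C^4$, so \eqref{eq:m} and \eqref{eq:alt} persist.

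For small $d$ with $\EE d\ge0$, and outside the segments $[0,\delta/4)$, we now have
\[
\det\tilde N\ge\tfrac m2|\EE||d|+Rd^2-C|d|^3.
\]
By \eqref{eq:alt}, this is positive for $0<|d|\le d_0$, with $d_0$ independent of $s$. Together with \eqref{eq:m}, this proves \eqref{eq:QG} and its strict form in the region $\{\EE d\ge0,\ |d|\le d_0\}$, after decreasing $d_0$. In a disc around $p$ they hold by Lemma \ref{lem:junction}.

\emph{Step 4: the container.} On each arc choose a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ where $\EE>0$, to $1$ where $\EE<0$, and to $1/2$ near $p$. This is possible by Step 3. Take the union of the disc of radius $\ep$ about $p$ and the strips
\[
-\ep^2\zeta(s)<d<\ep^2(1-\zeta(s)).
\]
Round the corners where the strips meet the disc, and rotate about the axis. The resulting set $\Om_\ep$ satisfies (i). It satisfies (iii) because $\EE d\ge0$ on the closed strips.
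\end{proof}

\section{Singular minimizers and loss of compactness}

We first show that balanced clusters can be approximated by surfaces at no cost in energy.

\begin{lemma}[Desingularization]\label{lem:desing}
Let $S$ be a cluster and $V=\sum m_iS_i$, with $\sum m_i\eta_i=0$. Assume one of the following:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item all $m_i=1$, and the number of ends at $p$ is even and at least $4$;
\item there are three ends at $p$, no two of them parallel, and the $m_i$ are positive and even.
\end{enumerate}
Then there are surfaces $\Si_n$, equal to $V$ outside shrinking neighborhoods of the junction, with $\WW(\Si_n)\to\WW(V)$ and $|\Si_n|\to\mu_V(\R^3)$. In case {\normalfont(a)} they are embedded.
\end{lemma}

\begin{proof}
Repeat the outgoing tangents according to multiplicity and order them by angle. They are the unit edges of a convex polygon, which is strictly convex in case (a) and a triangle in case (b). Let $\mathcal T\subset\R^2\times\R$ be the corresponding saddle tower of Theorem \ref{thm:tower}, with period $2\pi$. Send $(y,y_3)$ to the point with meridian coordinates $p+r(p)y/n$ and azimuth $y_3/n$. The Euclidean metric pulls back to $(r(p)/n)^2$ times
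\[
|dy|^2+(1+y_1/n)^2dy_3^2.
\]
In the displayed metric, the mean curvature of $\mathcal T\cap\{|y|\le2\sqrt n\}$ is $O((1+|y||A|)/n)$. This is $O(1/n)$, because $|A|$ decays exponentially. The bound persists if we flatten the wings onto their asymptotic half-planes in $\sqrt n\le|y|\le2\sqrt n$. So the image of $n$ periods is an embedded surface with boundary, with bounded mean curvature and area $O(n^{-1/2})$.

Put $\ell=r(p)/\sqrt n$. The meridian of each flattened wing and the corresponding arc of $S$ are graphs over the tangent line at $p$. On $[2\ell,4\ell]$ their derivatives of order $i\le2$ are $O(\ell^{2-i})$. We join them there by a cutoff, giving each wing its own copy of the sheet. The region added again has bounded mean curvature and area $O(\ell)$. In case (a) no intersections arise, since the directions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $p=(1,0)$ and $\La=2$. Consider the three spherical caps spanning the unit circle with directions
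\[
\eta_1=\tfrac1{\sqrt2}(1,1),\qquad\eta_2=\tfrac1{\sqrt2}(-1,1),\qquad\eta_3=(0,-1).
\]
They have $H^2\le1$, so $\WL(S_i)<0$. On a short interior part of each arc, pass to the normal graph of $h\chi(s)\sin(s/\sigma)$, where $\chi$ is a cutoff and $0\le h\le\sigma$. For $h=\sigma\to0$ the energy diverges and the area stays bounded. By continuity we can therefore arrange that $\WL(S_i)=0$ for each $i$.

Apply Proposition \ref{prop:container}, in which now $g=0$, and let $\Om=\Om_\ep$ for any small $\ep$. By \eqref{eq:calib} and \eqref{eq:QG} we have $\WL(V)\ge0$ on $\CC(\bar\Om)$, and equality forces $V\in\CC(S)$. Up to a factor, the only linear relation among the $\eta_i$ is $\eta_1+\eta_2+\sqrt2\,\eta_3=0$. So $\CC(S)$ is empty by Lemma \ref{lem:support}, and $\WL>0$ on $\CC(\bar\Om)$.

On the other hand, there are arbitrarily large integers $a,c$ with $|c-\sqrt2a|\le1/a$. Turning $\eta_1$ and $\eta_2$ by angles $O(a^{-2})$, we get unit vectors with $a\tilde\eta_1+a\tilde\eta_2+c\eta_3=0$. We realize them by a perturbation of the arcs of size $O(a^{-2})$ in $C^2$, supported in a fixed disc about $p$ inside the container. Then
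\[
\WL(2a\tilde S_1+2a\tilde S_2+2cS_3)=O(1/a).
\]
Lemma \ref{lem:desing} gives $C_\La=0$. In particular $\La\le\LO$. If $\La<\LO$, we would have $C_\La\ge4\pi(1-\La/\LO)>0$. Hence $\La=\LO$.

Suppose that a minimizing sequence, for $\WL$ or for the ratio, has a subsequence of bounded area. Along it $\WL\to0$, and the areas stay away from zero because $\WW\ge4\pi$. A limit would be an element of $\CC(\bar\Om)$ with $\WL\le0$, which is impossible.
\end{proof}

For Theorem B we need clusters with $2k$ ends at $p$ and with the following properties:
\begin{equation}\label{eq:props}
\begin{gathered}
\text{the integer relations among the $\eta_i$ are exactly the multiples of $\textstyle\sum\eta_i=0$;}\\
\text{$\WW(S)$ is arbitrarily close to $4\pi k$, and each $\WW(S_i)/|S_i|$ to $1$.}
\end{gathered}
\end{equation}

\begin{example}[$k=2$]\label{ex:two}
The unit spheres centered on the axis at heights $\pm a$ cross transversally along one circle. We join them near their north poles by a catenoidal neck, a device also used in \cite{MuRo,Po}. First flatten both spheres in the same way, so that they are horizontal for $r\le\rho$, at heights $1\pm a$. This changes energy and area by $O(\rho^2)$. Then replace the two flat discs by the catenoid $r=c\cosh((z-1)/c)$, where $c$ is the small solution of $c\operatorname{arccosh}(\rho/c)=a$, and interpolate in $\rho/2\le r\le\rho$. For fixed $\rho$, the cost tends to zero as $a\to0$.

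The resulting cluster has two arcs going down to the axis, with linearly independent $\eta_1,\eta_2$. It also has a loop through the neck, with $\eta_3=-\eta_1-\eta_2$. The energies and the areas of the three sheets are close to $2\pi,2\pi,4\pi$. So \eqref{eq:props} holds.
\end{example}

\begin{example}[$k\ge3$]\label{ex:many}
We take $2k$ spherical caps spanning the unit circle, $k$ of them close to the upper unit hemisphere and $k$ close to the lower one. It remains to choose their directions $\eta_i=(\cos\phi_i,\sin\phi_i)$.

Start with distinct $\eta_1,\dots,\eta_k$ near $(0,1)$, and $\eta_{k+i}=-\eta_i$. Near this configuration the equation $\sum\eta_i=0$ defines a manifold $M$, with tangent spaces $\{\dot\phi:\sum\dot\phi_i\eta_i=0\}$. Three pairwise nonparallel planar vectors satisfy exactly one linear relation up to a factor, and all its coefficients are nonzero. Applying this to triples among the first $k$ vectors, we see that each function $\phi_i-\phi_{k+i}$ has nonzero differential on $M$. So there is a nearby open subset of $M$ on which no two of the $\eta_i$ are parallel.

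On this subset, the same fact shows that $\sum m_i\eta_i$ has nonzero differential unless all the $m_i$ are equal. Its zero set is then nowhere dense. By Baire's theorem we can choose pairwise nonparallel directions that satisfy \eqref{eq:props}.
\end{example}

\begin{proof}[Proof of Theorem B]
\emph{Step 1: the container.} Choose $\La\in(1-1/k,t)$ and put $\La'=\La/t$, so that $\La<\La'<1$. By Examples \ref{ex:two} and \ref{ex:many}, there is a cluster $S$ as in \eqref{eq:props} with
\[
\WL(S)<4\pi,\qquad\WL(S_i)>\WW_{\La'}(S_i)>0\quad\text{for all }i.
\]
Modify it by Proposition \ref{prop:container} with weight $\La$, preserving these inequalities. This gives $\Om_\ep$, $g$ and $X$.

To make the critical weight exactly $\La'$, we attach a copy of the example of Theorem C. Let $S'$ and $\Om'_\ep$ be that cluster and its containers, rescaled to have critical weight $\La'$ and placed far from $S$. Both junctions border the unbounded component of the complement of $S\cup S'$. Join them by a smooth embedded arc $I$ that is transversal to the sheets at its ends and otherwise misses $S\cup S'$.

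Suppose that a field is given near $S\cup S'$, and that its form $Q$ is positive on the interior of $I$ near the two ends. Extend the field arbitrarily and add $\chi\nabla\operatorname{dist}_I^2$, where $\chi\ge0$ is supported near a compact interior part of $I$. On $I$ the added field vanishes, and it increases $Q$ by at least $2\chi$. So we can make $Q$ positive on the whole interior of $I$.

We do this twice. Near $S$ we use the field $X$ for the weight $\La$, and the field of Lemma \ref{lem:sub} for the weight $\La'$. Near $S'$ we use its calibration both times. Let $\hat\Om_\ep$ be the union of $\Om_\ep$, $\Om'_\ep$ and a sufficiently thin tube about $I$, with the corners rounded. It is connected and smooth, and on its closure we have fields $X,X'$ with
\[
Q_{X'}^{\La'}\ge0,\qquad Q_X^\La\ge G,\qquad Q_X^\La>G\ \text{ off }S.
\]
Here $G$ is extended by zero. By \eqref{eq:calib}, $\WW_{\La'}\ge0$ for the varifolds in the closure of $\hat\Om_\ep$. Since $\hat\Om_\ep\supset\Om'_\ep$, the critical weight of $\hat\Om_\ep$ is exactly $\La'=\La/t$.

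\emph{Step 2: minimality and uniqueness.} The cluster $S$ is balanced and has an even number of ends, so $S\in\CC(S)$. We claim that, for small $\ep$, it is the only element of $\CC(\overline{\hat\Om_\ep})$ with $\WL\le\WL(S)$.

Otherwise there are such elements $V_\ep\ne S$ along a sequence $\ep\to0$. Their masses and energies are bounded, because $\WW_{\La'}(V_\ep)\ge0$. A subsequence converges to a varifold $V$, which is nonzero since $\WW(V_\ep)\ge4\pi>\WL(S)$. The arc $I$ has zero area and $\CC(S')$ is empty, so $V\in\CC(S)$. By Lemma \ref{lem:support} and \eqref{eq:props}, $V=mS$ for an integer $m\ge1$. Semicontinuity gives $m\WL(S)\le\WL(S)$, so $m=1$.

By Remark \ref{rem:odd}, for small $\ep$ almost every normal segment over $\supp g$ meets $V_\ep$. On any plane, the Jacobian of the normal projection is at most $(1-\kappa_1d)^{-1}(1-\kappa_2d)^{-1}$. Hence the area formula gives $\int G\,d\mu_{V_\ep}\ge\int_Sg=\WL(S)$. By \eqref{eq:calib},
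\[
\WL(V_\ep)\ge\WL(S)+\int(Q_X^\La-G)\,d\mu_{V_\ep}.
\]
So $V_\ep$ is supported in $S$. As above this forces $V_\ep=S$, a contradiction.

Fix such an $\ep$ and let $\Om=\hat\Om_\ep$. By Lemma \ref{lem:desing}, $C_\La=\WL(S)$, and this is also the infimum over embedded surfaces. Every subsequential limit of a minimizing sequence lies in $\CC(\bar\Om)$ and has $\WL\le C_\La$, so it equals $S$. The density of $S$ along the junction is $k$. For $k=2$ the three arcs form a single immersed curve from the axis to the axis, which gives (i).

\emph{Step 3: divergence of the topology.} Let $k\ge3$. Along the junction the tangent planes of the sheets are all distinct. Choose a smooth function $\psi$ of a point and a plane which, near the junction, equals $1$ on the tangent planes of $S_1$ and $0$ on those of the other sheets. For a closed surface $\Si$ and a field $Y$ supported near the junction, the divergence theorem applied to $\psi Y$ gives
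\begin{equation}\label{eq:sheet}
\Big|\int_\Si\psi\,\dv_\Si Y\Big|\le C\int_\Si(1+|A|)|Y|.
\end{equation}
If $\int|A|^2$ were bounded along a subsequence of a minimizing sequence, the limit would satisfy $|\int_{S_1}\dv_{S_1}Y|\le C\|Y\|_{L^2(S)}$. This is false, because $S_1$ has a boundary. Since $\int_\Si|A|^2=4\WW(\Si)-4\pi\chi(\Si)$, the Euler characteristic tends to $-\infty$.

Inequality \eqref{eq:sheet} also holds for closed immersions with $A\in L^2$ and finitely many branch points, as one sees by cutting off near those points. So none of them induces $S$. This proves (ii).
\end{proof}

We end with the questions that our arguments leave open.

\begin{remark}[Immersed minimizers]
For $k=2$ the minimizer in Theorem B is still immersed. Immersed minimizers therefore exist in every container when $t\le1/2$, and fail to exist in some container for each $t\in(2/3,1]$. We do not know whether they always exist for $t\in(1/2,2/3]$. By Theorem A, an obstruction could occur only at points of density two.
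\end{remark}

\begin{remark}[Special containers]
Our containers are thin, and they depend on $t$. A particular container may have a larger range: in a ball, the boundary sphere is a minimizer for all $t\le1$ \cite[Theorem B]{Po}. We have not determined the optimal range among convex containers.
\end{remark}

\appendix
\section{Appendix}

Here are the statements of the main results quoted in the text.

\begin{thm}[Compactness, \cite{Al} and {\cite[Theorem 1.1]{Wh}}]\label{thm:white}
Let $V_n$ be integral varifolds in an open set, with locally uniformly bounded mass and first variation, and with $\partial[V_n]=0$. Then a subsequence converges to an integral varifold $V$. Along it $[V_n]\to[V]$ in the flat topology, and $\partial[V]=0$.
\end{thm}

\begin{thm}[Critical Allard theorem, {\cite[Theorem 1.1]{BiZh}}]\label{thm:BZ}
For every $\delta>0$ there is $\ep>0$ with the following property. Let $V$ be an integral $2$-varifold in a neighborhood of $\bar B_1$, with
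\[
0\in\supp V,\qquad\mu_V(\bar B_1)\le(1+\ep)\pi,\qquad\int_{\bar B_1}|\vec H|^2d\mu_V\le\ep.
\]
Then $V$ has multiplicity one in $B_{1-\delta}$, and $\supp V\cap B_{1-\delta}$ lies in the image of a conformal $(1+\delta)$-bi-Lipschitz map $f:D_1\to\supp V$ with $\|D^2f\|_{L^2}\le\delta$.
\end{thm}

\begin{lemma}[Biharmonic extension, \cite{LiMa}]\label{lem:bih}
Let $1\le\sigma\le2$. The map that sends Cauchy data to the biharmonic function with these data is bounded from $W^{2,2}(\partial D_\sigma)\times W^{1,2}(\partial D_\sigma)$ to $W^{5/2,2}(D_\sigma)$, uniformly in $\sigma$. It is therefore compact with values in $C^1(\bar D_\sigma)\cap W^{2,2}(D_\sigma)$. Smooth data give a function that is smooth up to the boundary.
\end{lemma}

\begin{lemma}[Elliptic regularity, {\cite[Lemma 3.2]{Si}}, as applied in {\cite[Section 3]{Po}}]\label{lem:ell}
Let $u\in C^{1,\alpha}\cap W^{2,2}$ satisfy $\int_{D_\rho(y)}|D^2u|^2\le C\rho^{2\alpha}$ on all small discs. If the graph of $u$ is critical for $\WL$ under compactly supported variations, then $u$ is smooth.
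\end{lemma}

\begin{thm}[Saddle towers, \cite{JeSe,Kar}; see \cite{PeTr,MRT}]\label{thm:tower}
Let $\tau_1,\dots,\tau_{2l}$, with $l\ge2$, be the consecutive unit edges of a convex polygon with nonempty interior; consecutive edges may be collinear. If $l\ge3$, assume that the polygon is not a parallelogram with sides $1$ and $l-1$. Then there is a properly embedded minimal surface in $\R^2\times\R$, periodic in the last variable, with the following property. Outside a vertical cylinder it consists of $2l$ wings, and the $i$-th wing is a graph over a half-plane $\{c_i+s\tau_i:s>0\}\times\R$ that decays exponentially in $s$ with all its derivatives.
\end{thm}

\end{document}
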